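\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{examples}[definition]{Examples}
\newtheorem{remark}[definition]{Remark}

\newcommand{\M}{\mathrm{Mult}(H_k)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Pick spaces of Hardy type up to a constant]{Nevanlinna--Pick spaces of Hardy type up to a constant: dimension, multiplicity and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kojin determined the reduced complex spaces $X$ for which $H^\infty(X)$ is isometrically the multiplier algebra of an irreducible complete Nevanlinna--Pick space. We show that his theorem needs only scalar interpolation at two points. We then drop the isometry assumption as well. If the multiplier and supremum norms are merely equivalent, then $\dim X\le1$, and every germ of a curve occurs. For a complete Nevanlinna--Pick space whose multiplier norm is at most $C$ times the spectral radius, every point of $X$ has multiplicity at most $C^2$, and the image of $X$ in the unit ball has area at most $\pi C^2$. Both bounds are sharp.
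\end{abstract}

\maketitle

\section{Introduction}

Since the work of Sarason \cite{Sar}, the Nevanlinna--Pick theorem has been viewed as a property of the Hardy space $H^2$, a reproducing kernel Hilbert space (RKHS) on the unit disk $\D$ whose multiplier algebra is $H^\infty(\D)$. The RKHS's that satisfy the matrix version of this theorem are the complete Nevanlinna--Pick spaces. By a theorem of Agler and McCarthy \cite{AM2000}, their normalized irreducible kernels have the form
\begin{equation}\label{eq:b}
k(x,y)=\frac1{1-\langle b(x),b(y)\rangle},
\end{equation}
where $b$ maps the underlying set into the unit ball of a Hilbert space.

The multiplier algebra $\M$ of such a space $H_k$ is rarely a uniform algebra. Hartz \cite{Har2015} showed that $H^2$ is essentially the only example with hyponormal multiplication operators. Kojin reached the same conclusion when the multiplier norm equals the supremum norm \cite{Koj1}, and later when it equals the spectral radius \cite{Koj2}. The main theorem of \cite{Koj1} says that a reduced complex space $X$ carries an irreducible complete Nevanlinna--Pick space with $\M=H^\infty(X)$ isometrically precisely when $X$ is a disk with a set of zero analytic capacity removed.

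These proofs start from \eqref{eq:b} and depend on an exact equality of norms. Equality is a serious restriction. Alpay, Putinar and Vinnikov \cite{APV}, Arcozzi, Rochberg and Sawyer \cite{ARS}, and Kerr, McCarthy and Shalit \cite{KMS} found many spaces with $\M=H^\infty(X)$ and equivalent norms, including one on each finite Riemann surface. This leaves two questions:
\begin{itemize}
\item How much of the Nevanlinna--Pick property does Kojin's theorem need?
\item What can be said about $X$ when the two norms are only equivalent?
\end{itemize}

\medskip
For the first question, scalar interpolation at two points is enough (see Theorem \ref{thm:iso} and Corollary \ref{cor:iso}). The number of points cannot be lowered, since one-point problems are solved by constants.

\begin{theorem}\label{main1}
Let $X$ be a reduced complex space and $x_0\in X$. The following are equivalent:
\begin{itemize}
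\item[(1)] Some irreducible RKHS $H_k$ of holomorphic functions on $X$, normalized at $x_0$, has the two-point Nevanlinna--Pick property and satisfies $\M=H^\infty(X)$ isometrically.
\item[(2)] There is a biholomorphic map $j:X\to\D\setminus E$ with $j(x_0)=0$, where $E$ is relatively closed in $\D$ and has zero analytic capacity.
\end{itemize}
The kernel in $(1)$ is then necessarily $k(x,y)=(1-j(x)\overline{j(y)})^{-1}$.
\end{theorem}

Most of the paper concerns the second question. The next result assumes neither completeness nor isometry, and it determines the possible local structure of $X$ (see Theorems \ref{thm:dim} and \ref{thm:local}).

\begin{theorem}\label{main2}
Let $H_k$ be an irreducible RKHS of holomorphic functions on a reduced complex space $X$ with the two-point Nevanlinna--Pick property. Suppose that $\|\phi\|_{\M}\le C\|\phi\|_\infty$ for all $\phi\in\M$. Then $\dim X\le1$, and the multiplicity of $X$ at each point is at most $60C^2(1+\log C)$.

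Conversely, every point at which a reduced complex space has dimension one has a neighborhood $U$ such that $H^\infty(U)$ is the multiplier algebra of an irreducible complete Nevanlinna--Pick space on $U$.
\end{theorem}

For complete Nevanlinna--Pick spaces we find the best constants and a global obstruction. Here it suffices to compare the multiplier norm with the spectral radius $r(\phi)\ge\|\phi\|_\infty$ (see Theorem \ref{thm:sharp} and Examples \ref{ex:sharp}).

\begin{theorem}\label{main3}
Let $H_k$ be an irreducible complete Nevanlinna--Pick space of holomorphic functions on a reduced complex space $X$, with normalized kernel \eqref{eq:b}. If $\|\phi\|_{\M}\le C\,r(\phi)$ for all $\phi\in\M$, then $\dim X\le1$, the multiplicity of $X$ at each point is at most $C^2$, and
\begin{equation*}
\operatorname{Area}(b(X))\le\pi C^2 .
\end{equation*}
For every $C\ge1$, area $\pi C^2$ and multiplicity $\lfloor C^2\rfloor$ each occur for a space with $\M=H^\infty(X)$.
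\end{theorem}

The area bound rules out some planar domains whose points are separated by bounded holomorphic functions (Remark \ref{rem:last}). In several variables, the isometric case had been excluded for the polydisk and the ball in \cite[Proposition 8.83]{AMp} and \cite[Corollary 3.3]{Har2017}. Non-equivalence of the two norms for standard spaces on the ball is contained in \cite{AHMR2}. Our results require no symmetry of the kernel and no boundary regularity.

\medskip
The proofs of Theorems \ref{main2} and \ref{main3} rest on the fact that the two-point property forces $\re k\ge0$. Hence the modulus of a multiplier can be majorized by a potential of comparable norm, and these potentials take the place of outer functions. We use them to show that the norm of $H_k$ is equivalent to an $L^2$-norm (Theorem \ref{thm:measure}). Counting jets then bounds the dimension. For the sharp constants, we show that
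\begin{equation*}
\lim_{N\to\infty}\sum_{i_1,\dots,i_N}\|b_{i_1}\cdots b_{i_N}\|_{H_k}^2
\end{equation*}
exists and lies between $\operatorname{Area}(b(X))/\pi$ and $C^2$. The lower bound uses the method of Berger and Shaw \cite{BS}. The upper bound adapts the idea behind Aleksandrov's construction of inner functions \cite{Ale}.

\section{Two-point and complete Nevanlinna--Pick spaces}

Throughout, $X$ has at least two points and $H_k$ is {\bf irreducible}: $k$ has no zeros, and the functions $k_y:=k(\cdot,y)$ are pairwise linearly independent. We also take $k$ to be {\bf normalized} at a point $x_0$, that is, $k_{x_0}=1$. This can be arranged at any prescribed point by replacing $k$ with $k(x,y)k(x_0,x_0)/(k(x,x_0)k(x_0,y))$. The replacement changes neither the multipliers, nor their norms, nor the properties defined below \cite[Section 2.6]{AMp}.

We write $\|\cdot\|$ for the norm of $H_k$ and $M_\phi$ for multiplication by $\phi$. Note that $\|1\|=1$, that $\M\subset H_k$, and that $1$ is orthogonal to the functions vanishing at $x_0$.

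\begin{definition}
Consider points $x_1,\dots,x_n\in X$ and $m\times m$ matrices $W_1,\dots,W_n$ with $[(I-W_iW_j^*)k(x_i,x_j)]\ge0$. If all such data are interpolated by contractive matrix multipliers, $H_k$ is a {\bf complete Nevanlinna--Pick space}. If this is required only for $m=1$ and $n=2$, then $H_k$ has the {\bf two-point Nevanlinna--Pick property}.
\end{definition}

Even the case $m=1$ for all $n$ does not imply the complete property; see \cite{Ser}. The next lemma is a quantitative form of \cite[Proposition 3.1]{Har2017}. Put
\begin{equation*}
F_y:=1-\frac1{k_y},\qquad \rho_y:=F_y(y)^{1/2}.
\end{equation*}
Then $F_x(y)=\overline{F_y(x)}$, $F_{x_0}=0$, and $0<\rho_y<1$ for $y\ne x_0$.

\begin{lemma}\label{lem:extremal}
Let $H_k$ have the two-point Nevanlinna--Pick property and let $y\neq x_0$. Then $\|F_y\|_{\M}\le\rho_y$, and every contractive multiplier $\psi$ with $\psi(x_0)=0$ satisfies
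\begin{equation}\label{eq:stable}
\Bigl\|\Bigl(\psi-\frac{F_y}{\rho_y}\Bigr)k_y\Bigr\|^2\le2k(y,y)\Bigl(1-\frac{\re\psi(y)}{\rho_y}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
We have $F_yk_y=k_y-1$, $\|k_y-1\|^2=\rho_y^2k(y,y)$ and $\langle\psi k_y,k_y-1\rangle=\psi(y)k(y,y)$. Expanding the square gives \eqref{eq:stable}. All entries of the Pick matrix of the data $x_0\mapsto0$, $y\mapsto\rho_y$ equal $1$. So these data have a contractive interpolant, which is $F_y/\rho_y$ by \eqref{eq:stable}.
\end{proof}

\begin{remark}\label{rem:accretive}
\upshape It follows that $k_y=(1-F_y)^{-1}$ is a multiplier of norm at most $(1-\rho_y)^{-1}$, that $\re M_{k_y}\ge0$, and that $\re k(x,y)\ge0$. In particular, $\M$ is dense in $H_k$. It also separates any two points, as one sees by normalizing at one of them.
\end{remark}

Let $\B_d$ be the open unit ball of $\C^d$, where $\C^\infty=\ell^2$. The Drury--Arveson space $H^2_d$ is the complete Nevanlinna--Pick space on $\B_d$ with kernel $(1-\langle z,w\rangle)^{-1}$. We need two known facts.

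\begin{theorem}[\cite{AM2000}, {\cite[Theorem 1.1]{AHMR1}}]\label{thm:known}
Let $H_k$ be a separable complete Nevanlinna--Pick space.
\begin{itemize}
\item[(1)] There is an injection $b=(b_i):X\to\B_\infty$ with $b(x_0)=0$ for which \eqref{eq:b} holds. The map $f\mapsto f\circ b$ is a co-isometry from $H^2_\infty$ onto $H_k$.
\item[(2)] Every $f\in H_k$ with $\|f\|\le1$ equals $\phi/(1-\theta)$ for some contractive multipliers $\phi,\theta$ with $\theta(x_0)=0$.
\end{itemize}
\end{theorem}

In this situation put $T_i:=M_{b_i}$. For a word $\alpha=(i_1,\dots,i_N)$ of length $|\alpha|=N$, put $b_\alpha:=b_{i_1}\cdots b_{i_N}$ and $T_\alpha:=M_{b_\alpha}$. Testing on kernel functions gives
\begin{equation}\label{eq:RN}
R_N:=\sum_{|\alpha|<N}\langle\cdot,b_\alpha\rangle b_\alpha=I-\sum_{|\alpha|=N}T_\alpha T_\alpha^*,\qquad R_N\uparrow I\ \text{strongly}.
\end{equation}
Thus polynomials in the $b_i$ are dense in $H_k$. Also $\|\langle b(\cdot),\zeta\rangle\|_{\M}\le\|\zeta\|$ for $\zeta\in\ell^2$, so $(\chi(b_i))_i\in\overline{\B}_\infty$ for every character $\chi$ of $\M$.

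\section{Uniqueness of $H^2$ under the two-point property}

A set $A\subset\D$ is {\bf dominating} if $\sup_A|f|=\sup_\D|f|$ for all $f\in H^\infty(\D)$. Kojin \cite[Theorem 3.9]{Koj1} proved the following statement for complete Nevanlinna--Pick spaces. We keep his device of adding a square to an extremal function. The estimate that he draws from \eqref{eq:b} will come instead from \eqref{eq:stable} and the symmetry of $k$.

\begin{theorem}\label{thm:iso}
Let $H_k$ have the two-point Nevanlinna--Pick property. Then the multiplier and supremum norms agree on $\M$ if and only if
\begin{equation*}
k(x,y)=\frac1{1-j(x)\overline{j(y)}}\qquad(x,y\in X)
\end{equation*}
for a bijection $j$ from $X$ onto a dominating subset of $\D$ with $j(x_0)=0$.
\end{theorem}
\begin{proof}
By Kojin's result, it suffices to show that equality of the norms makes $H_k$ a complete Nevanlinna--Pick space. Fix $y\ne x_0$ and put $\phi:=F_y/\rho_y$. Fix also $z\in X$, and put
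\begin{equation*}
h:=F_z-\overline{\phi(z)}\phi,\qquad c:=\frac{2k(y,y)k(z,z)}{|k(z,y)|^2}.
\end{equation*}
The multiplier $h$ vanishes at $x_0$ and at $y$.

Given $x\in X$, choose a unimodular $\omega$ with $\phi(x)=\omega|\phi(x)|$. The contractive multiplier $\psi=\omega F_x$ satisfies $\psi(x_0)=0$ and $\psi(y)=\rho_y|\phi(x)|$. Evaluating the function in \eqref{eq:stable} at $z$, we obtain
\begin{equation*}
|F_z(x)-\omega\overline{\phi(z)}|^2=|\omega F_x(z)-\phi(z)|^2\le c\,(1-|\phi(x)|).
\end{equation*}
Since $|\omega-\phi(x)|=1-|\phi(x)|$, it follows that $|h|^2\le(2c+2)(1-|\phi|)$ on $X$.

Therefore $\phi+h^2/(2c+2)$ has supremum norm at most $1$, so it is a contractive multiplier. Its values at $x_0$ and $y$ are $0$ and $\rho_y$. By \eqref{eq:stable} it equals $\phi$, and $h=0$. As $z$ was arbitrary, $k(x,z)=(1-\phi(x)\overline{\phi(z)})^{-1}$ for all $x,z\in X$. This is a complete Nevanlinna--Pick kernel.
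\end{proof}

\begin{cor}\label{cor:iso}
Theorem \ref{main1} holds.
\end{cor}
\begin{proof}
By Theorem \ref{thm:iso}, a space as in $(1)$ is a complete Nevanlinna--Pick space. For these spaces the statement is \cite[Theorem 1.1]{Koj1}.
\end{proof}

\section{Characterization of spaces with equivalent norms}

In this section $X$ is a set. We treat two cases together:
\begin{itemize}
\item[(A)] $H_k$ has the two-point Nevanlinna--Pick property, and $Y$ is the closure of $X$ in the character space of $\M$.
\item[(B)] $H_k$ is a separable complete Nevanlinna--Pick space, and $Y$ is the whole character space of $\M$.
\end{itemize}
Multipliers are regarded as continuous functions on the compact set $Y$. We study the condition
\begin{equation}\label{eq:C}
\|\phi\|_{\M}\le C\max_Y|\phi|\qquad(\phi\in\M).
\end{equation}
The maximum is $\|\phi\|_\infty$ in case (A) and $r(\phi)$ in case (B). Necessarily $C\ge1$, and we set
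\begin{equation*}
K:=60C^2(1+\log C).
\end{equation*}

The first lemma does not use \eqref{eq:C}. It is based on the classical variational construction of potentials; see \cite{CH} for potential theory of kernels with non-negative real part on the ball.

\begin{lemma}\label{lem:majorant}
In either case, let $h_1,\dots,h_n\in\M$ and $\varepsilon>0$. There is a multiplier $\psi$, with spectrum in the open right half-plane, such that
\begin{equation*}
\re\psi\ge\Bigl(\sum_j|h_j|^2\Bigr)^{1/2}\ \text{on }Y,\qquad\|\psi\|\le\Bigl(2\sum_j\|h_j\|^2\Bigr)^{1/2}+\varepsilon.
\end{equation*}
\end{lemma}
\begin{proof}
Put $u:=(\sum|h_j|^2)^{1/2}$, $M:=\max_Yu$ and $a:=(2\sum\|h_j\|^2)^{1/2}$. Let $0<\delta<1$.

\emph{Case (A).} Let $S\subset X$ be finite. Minimize
\begin{equation*}
\Bigl\|\sum_{y\in S}t_yk_y\Bigr\|^2-2\sum_{y\in S}t_yu(y)
\end{equation*}
over $t_y\ge0$. The minimum is attained, because $\re k\ge0$ makes the first term at least $\sum t_y^2$. For a minimizer, $\psi_S:=\sum t_yk_y$ satisfies $\re\psi_S\ge u$ on $S$ and $\|\psi_S\|^2=\sum t_yu(y)$.

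Choose unit vectors $(c_j(y))_j\in\C^n$ with $u(y)=\sum_jh_j(y)\overline{c_j(y)}$. Put $v_j:=\sum_yt_yc_j(y)k_y$ and $v_j':=\sum_yt_y\overline{c_j(y)}k_y$. Using $\re k\ge0$ again,
\begin{equation*}
\sum_j(\|v_j\|^2+\|v_j'\|^2)=2\sum_{x,y\in S}t_xt_y\re k(x,y)\sum_jc_j(y)\overline{c_j(x)}\le2\|\psi_S\|^2.
\end{equation*}
Hence $\|\psi_S\|^2=\sum_j\langle h_j,v_j\rangle\le a\|\psi_S\|$, and $\|\psi_S\|\le a$.

Since $\re M_{\psi_S}\ge0$, the multiplier $(1+\delta\psi_S)^{-1}$ is contractive. Consider
\begin{equation*}
\frac{\psi_S}{1+\delta\psi_S}=\frac1\delta\Bigl(1-\frac1{1+\delta\psi_S}\Bigr).
\end{equation*}
Its multiplication operator has non-negative real part and norm at most $2/\delta$. Its norm in $H_k$ is at most $a$, and its real part is at least $u/(1+\delta M)$ on $S$. Let $\psi_0$ be a cluster point in the weak operator topology as $S$ increases to $X$. Then $\psi:=(1+\delta M)\psi_0+\delta$ has the required properties when $\delta$ is small.

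\emph{Case (B).} By Theorem \ref{thm:known}(1), there are polynomials $q_j$ in finitely many variables $z_1,\dots,z_d$ such that $\|q_j\|_{H^2_d}\le\|h_j\|$ and the multipliers $f_j:=h_j-q_j\circ b$ satisfy $\|f_j\|\le\delta^2$. Apply case (A) to the $q_j$ in $H_d^2$. Dilate the resulting function slightly, truncate its Taylor series, and add $\delta$. This gives a polynomial $P$ with
\begin{equation*}
\re P\ge\Bigl(\sum|q_j|^2\Bigr)^{1/2}\ \text{on }\overline{\B}_d,\qquad\|P\|_{H^2_d}\le a+2\delta.
\end{equation*}

By Theorem \ref{thm:known}(2), $f_j(1-\theta_j)=\delta^2\phi_j$ with $\phi_j,\theta_j$ contractive and $\theta_j(x_0)=0$. Put $s:=1-\delta$ and $\psi_j:=\delta/(1-s\theta_j)$. The decomposition $\psi_j=\delta+s\theta_j\psi_j$ is orthogonal, so $\|\psi_j\|^2\le\delta^2/(1-s^2)\le\delta$. On $Y$ we have $\re(1-s\theta_j)\ge\delta$, so $\re\psi_j>0$. Where $|f_j|\ge\delta$, we also have $|1-s\theta_j|\le2\delta$, and thus $\re\psi_j\ge1/4$. Finally,
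\begin{equation*}
u\le\Bigl(\sum_j|q_j\circ b|^2\Bigr)^{1/2}+\sum_j\min(|f_j|,M)\quad\text{on }Y.
\end{equation*}
Therefore $\psi:=P\circ b+\sum_j(\delta+4M\psi_j)$ works when $\delta$ is small.
\end{proof}

The proof of part (2) below is an extrapolation argument, of the kind used for Grothendieck-type theorems such as Bourgain's theorem on the disk algebra \cite{Bou}.

\begin{lemma}\label{lem:domination}
Assume \eqref{eq:C}. Let $g$, $g_i$ and $h_j$ be finitely many multipliers, and let $\lambda\ge0$.
\begin{itemize}
\item[(1)] If $|g|\le\lambda+(\sum|h_j|^2)^{1/2}$ on $Y$, then $\|g\|\le C\bigl(\lambda+(2\sum\|h_j\|^2)^{1/2}\bigr)$.
\item[(2)] If $\sum|g_i|^2\le\sum|h_j|^2$ on $Y$, then $\sum\|g_i\|^2\le K\sum\|h_j\|^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\psi$ be given by Lemma \ref{lem:majorant}.

(1) The multiplier $g/(\lambda+\psi)$ is bounded by $1$ on $Y$. So $\|g\|\le C\|\lambda+\psi\|$, and we let $\varepsilon\to0$.

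(2) Let $n$ be the number of the $g_i$ and put $\phi_i:=g_i/\psi$, so that $\sum|\phi_i|^2\le1$ on $Y$. With $\phi_\alpha$ the product indexed by a word $\alpha$, define
\begin{equation*}
a_m:=\|\psi\|^{-2}\sum_{|\alpha|=m}\|\phi_\alpha\psi\|^2.
\end{equation*}
The words of length $m$ give at most $(m+1)^n$ different monomials. A monomial that occurs $l$ times is bounded by $l^{-1/2}$ on $Y$. Hence $a_m\le C^2(m+1)^n$.

Fix an integer $p\ge2$. Let $G:=\sum_{|\alpha|=m}\gamma_\alpha\phi_\alpha$, where the $\gamma_\alpha$ are independent standard complex Gaussian variables. The Gaussian moment formula gives
\begin{equation*}
\E\|G\psi\|^2=a_m\|\psi\|^2,\qquad\E\|G^p\psi\|^2=p!\,a_{mp}\|\psi\|^2.
\end{equation*}
For every $s>0$, Young's inequality gives
\begin{equation*}
|G\psi|^2\le\Bigl(1-\frac1p\Bigr)s|\psi|^2+\frac{|G^p\psi|^2}{ps^{p-1}}.
\end{equation*}
Apply (1) with $\lambda=0$, take expectations, and minimize over $s$. The result is
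\begin{equation*}
a_m\le2C^2(p!\,a_{mp})^{1/p}\le2pC^2a_{mp}^{1/p}.
\end{equation*}
We iterate this along $m=1,p,p^2,\dots$. Since $a_m$ grows at most polynomially, we get $a_1\le(2pC^2)^{p/(p-1)}$. For $p=1+\lceil\log(2C^2)\rceil$ this yields $2a_1\le8epC^2\le K$. As $\sum\|g_i\|^2=a_1\|\psi\|^2$, it remains to let $\varepsilon\to0$.
\end{proof}

We can now characterize condition \eqref{eq:C}.

\begin{theorem}\label{thm:measure}
In either case, \eqref{eq:C} implies that there is a positive measure $\mu$ on $Y$ with
\begin{equation}\label{eq:mu}
\|f\|^2\le\int|f|^2\,d\mu\le K\|f\|^2\qquad(f\in\M).
\end{equation}
Conversely, \eqref{eq:mu} implies \eqref{eq:C} with constant $\sqrt K$, even for matrix multipliers.
\end{theorem}
\begin{proof}
For real $u\in C(Y)$ define
\begin{equation*}
q(u):=\inf\Bigl\{K\sum\|h_j\|^2-\sum\|g_i\|^2\;\Big|\;u+\sum|g_i|^2\le\sum|h_j|^2\text{ on }Y\Bigr\},
\end{equation*}
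the infimum being over finite families of multipliers. Lemma \ref{lem:domination}(2) gives $|q(u)|\le K\max|u|$, and $q$ is sublinear. By the Hahn--Banach theorem there is a linear functional $\Lambda\le q$. It is positive, because $q(u)\le0$ for $u\le0$. Moreover $q(|f|^2)\le K\|f\|^2$ and $q(-|f|^2)\le-\|f\|^2$. So the measure representing $\Lambda$ satisfies \eqref{eq:mu}. The converse follows from the density of $\M$ in $H_k$.
\end{proof}

Taking $f=1$ shows that $\mu(Y)\le K$.

\section{Local characterization of $X$}

From now on, $X$ is a second countable reduced complex space and $H_k$ consists of holomorphic functions. In particular $H_k$ is separable. Our reference for local analytic geometry is \cite{GR}.

Let $\OO_x$ be the local ring at $x\in X$ and $\m_x$ its maximal ideal. If $\dim_xX=1$, the {\bf multiplicity} of $X$ at $x$ is the positive integer $e(x)$ for which $\dim\OO_x/\m_x^n=e(x)n+O(1)$. It equals $1$ exactly at regular points. We give isolated points multiplicity $1$.

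When $\dim_xX=1$, the normalization of a suitable neighborhood of $x$ is a finite disjoint union of disks, whose centers lie over $x$. It identifies $\OO_x$ with a subalgebra of $\bigoplus\C\{t\}$ that contains $t^c\bigoplus\C\{t\}$ for some $c\ge1$.

The jet map $f\mapsto f_x+\m_x^n$ is continuous for locally uniform convergence. We need this standard fact only at regular points and at points of dimension one, where it follows from Cauchy's formula on the normalization. Define
\begin{equation*}
E_n(x):=H_k\ominus\{f\in H_k\mid f_x\in\m_x^n\}.
\end{equation*}
Its dimension is that of the image of $H_k$ in $\OO_x/\m_x^n$, and does not depend on where $k$ is normalized.

\begin{lemma}\label{lem:growth}
Suppose that $\M$ separates points and that
\begin{equation*}
\limsup_{n\to\infty}\frac{\dim E_n(x)}n\le\kappa\qquad(x\in X),
\end{equation*}
where $1\le\kappa<\infty$. Then $\dim X\le1$ and $e(x)\le\kappa$ for every $x\in X$.
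\end{lemma}
\begin{proof}
If $\dim X\ge2$, some open subset of $X$ is a manifold of dimension $d\ge2$. Choose a point $x$ in it where the differentials of the multipliers span a space of maximal dimension $d'$. If $d'<d$, all multipliers are constant on a submanifold of dimension $d-d'$ through $x$, which is impossible. So $d$ multipliers form local coordinates at $x$. Polynomials in them realize every jet, and $\dim E_n(x)=\binom{n+d-1}{d}$. This contradicts the hypothesis.

Now let $\dim_xX=1$. The functions $\phi(x')-\phi(x'')$, $\phi\in\M$, have the diagonal of $X\times X$ as their common zero set. By the Noether property, finitely many of them define it near $(x,x)$. Thus finitely many multipliers, which we may take to vanish at $x$, map a neighborhood of $x$ injectively onto a curve $X'$.

The two curve germs have the same normalization, so $\OO_{X',0}$ has finite codimension in $\OO_x$. Polynomials in the chosen multipliers have the same image in $\OO_x/\m_x^n$ as $\OO_{X',0}$. Hence $\dim E_n(x)\ge e(x)n-O(1)$.
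\end{proof}

This leads to the first half of Theorem \ref{main2}.

\begin{theorem}\label{thm:dim}
Let $H_k$ have the two-point Nevanlinna--Pick property, and suppose that $\|\phi\|_{\M}\le C\|\phi\|_\infty$ on $\M$. Then $\dim X\le1$ and $e(x)\le K$ for all $x\in X$.
\end{theorem}
\begin{proof}
Normalize $k$ at a given point $x$, and let $f_1,\dots,f_l$ be an orthonormal basis of $E_n(x)$. The functional $\langle\cdot,f_i\rangle$ factors through the jet map, so it is given by a compactly supported measure $\nu_i$ on $X$. Then $f_i=\int k_y\,d\overline{\nu_i}(y)$. Since $k(y,y)$ is locally bounded, Remark \ref{rem:accretive} shows that $f_i$ is a multiplier.

For $y\in X$ put $s_n:=1+F_y+\dots+F_y^{n-1}$. Because $F_y(x)=0$, the sum $s_{n+1}=1+F_ys_n$ is orthogonal. Lemma \ref{lem:extremal} and induction give $\|s_n\|^2\le n$. Moreover, $k_y-s_n=F_y^nk_y$ is orthogonal to $E_n(x)$. Therefore
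\begin{equation*}
\sum_i|f_i(y)|^2=\sum_i|\langle f_i,s_n\rangle|^2\le n\qquad(y\in X).
\end{equation*}
Lemma \ref{lem:domination}(2), in case (A), gives $l=\sum\|f_i\|^2\le Kn$. Now apply Lemma \ref{lem:growth}.
\end{proof}

If $\M=H^\infty(X)$ as sets, the two norms are equivalent by the open mapping theorem. This gives the following consequence.

\begin{cor}
If $X$ has a point of dimension at least $2$, then $H^\infty(X)$ is not the multiplier algebra of any irreducible RKHS of holomorphic functions on $X$ with the two-point Nevanlinna--Pick property.
\end{cor}

There is no further local restriction. The Fredholm argument in the next proof is that of \cite{APV} and \cite[Theorem 4.1]{KMS}; we only have to supply a suitable embedding.

\begin{theorem}\label{thm:local}
If $\dim_xX=1$, then some neighborhood $U$ of $x$ carries an irreducible complete Nevanlinna--Pick space of holomorphic functions with multiplier algebra $H^\infty(U)$.
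\end{theorem}
\begin{proof}
Choose $U$ whose normalization consists of unit disks $D_1,\dots,D_m$ and is biholomorphic away from their centers. Let $1_j$ be the indicator function of $D_j$. Let $\mathcal A$ be the algebra of those $m$-tuples of polynomials that belong to $\OO_x$. Then $H^\infty(U)=\mathcal A+t^c\bigoplus H^\infty(D_j)$. The unital algebra $\mathcal A$ has finitely many generators $g_1,\dots,g_s$ vanishing at the centers, among which we include all $t^n1_j$ with $c\le n\le2c$.

For small $\varepsilon>0$, the Fej\'er--Riesz theorem gives polynomials $u_j$ with $|u_j|^2=1-\varepsilon^2\sum|g_l|^2$ on $\partial D_j$. Put
\begin{equation*}
b:=(\varepsilon g_1,\dots,\varepsilon g_s,\,t^cu_11_1,\dots,t^cu_m1_m),
\end{equation*}
and define $k$ on $U$ by \eqref{eq:b}. The map $b$ is injective on the closed disks, except that it sends all centers to $0$. We have $\|b\|=1$ on the circles, and $\|b(t)\|\le|t|$ by the Schwarz lemma.

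On $D_j\times D_j$, the polynomial $1-\langle b(t),b(w)\rangle$ in $(t,\overline w)$ vanishes where $t\overline w=1$. So it equals $(1-t\overline w)q_j(t,\overline w)$ for a polynomial $q_j$. This $q_j$ has no zero on the closed bidisk. Indeed, $\langle b(t),b(w)\rangle=1$ only for $t=w\in\partial D_j$, and there $q_j\ge1$ by the Schwarz estimate.

Write $1/q_j=\sum a_{ln}t^l\overline w^n$, an absolutely convergent series. On $D_j\times D_j$, the function $k$ is the kernel of the operator $\sum a_{ln}S^lS^{*n}$, where $S$ is the shift on $H^2$. This operator is a compact perturbation of the Toeplitz operator with positive continuous symbol $1/q_j(t,\overline t)$. On $D_i\times D_j$ with $i\ne j$, the function $k$ is holomorphic in $(t,\overline w)$ near the closed bidisk, so it is the kernel of a compact operator.

Hence $k$ is the kernel of a positive Fredholm operator $Q$ on $\bigoplus H^2(D_j)$. It follows that $H_k=\operatorname{ran}Q^{1/2}$ is a closed subspace with an equivalent norm. Polynomials in $b$ form the algebra $\mathcal A$ and are dense in $H_k$. So $H_k=\mathcal A+t^c\bigoplus H^2(D_j)$, and its multiplier algebra is $H^\infty(U)$.
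\end{proof}

\section{Sharp bounds for the multiplicity and the area}

In this section we are in case (B) and assume \eqref{eq:C}. We use the notation of \eqref{eq:RN}, and let $\mu$ be the measure of Theorem \ref{thm:measure}. If $\dim X\le1$, the Dirichlet integral of a holomorphic function $\phi$ and the {\bf area} of $b(X)$ are
\begin{equation*}
\mathcal D(\phi):=\frac{\sqrt{-1}}2\int d\phi\wedge d\overline\phi,\qquad\operatorname{Area}(b(X)):=\sum_i\mathcal D(b_i),
\end{equation*}
where we integrate over the regular points of dimension one. Both bounds will follow from the behavior of
\begin{equation*}
t_N:=\sum_{|\alpha|=N}\|b_\alpha\|^2 .
\end{equation*}

We first show that the constant $C$ survives for functions that are only approximately bounded by $1$.

\begin{lemma}\label{lem:truncation}
For every $\eta>0$ there is an $L>0$ such that
\begin{equation*}
\|f\|^2\le C^2+\eta+L\int(|f|-1)_+^2\,d\mu\qquad(f\in\M).
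\end{equation*}
\end{lemma}
\begin{proof}
Let $f\ne0$, $v:=(|f|-1)_+$ and $\beta:=\|v\|_{L^2(\mu)}$. Fix $\delta>0$ with $2\delta\sqrt K<1$. Take $\psi$ from Lemma \ref{lem:majorant} with $\re\psi\ge|f|$ and $\|\psi\|\le2\|f\|$. The multiplier $g:=f/(1+\delta\psi)$ satisfies
\begin{equation*}
|g|\le\min(|f|,1/\delta),\qquad|f-g|\le(1+v)\min(1,\delta|\psi|)\le\delta|\psi|+v .
\end{equation*}
By \eqref{eq:mu}, $\|f-g\|\le2\delta\sqrt K\|f\|+\beta$.

Put $\lambda:=1+\delta$ and choose an integer $p\ge2$ with $\sqrt{2K}\lambda^{1-p}\le\delta$. The mean value theorem gives $|g|^p\le1+p\delta^{1-p}v$, so $\|g^p\|\le\sqrt K+p\delta^{1-p}\beta$. Since $|g|\le\lambda+\lambda^{1-p}|g^p|$, Lemma \ref{lem:domination}(1) gives $\|g\|\le C(\lambda+\sqrt2\lambda^{1-p}\|g^p\|)$. Altogether,
\begin{equation*}
(1-2\delta\sqrt K)\|f\|\le C(1+2\delta)+L'\beta,
\end{equation*}
where $L'$ depends only on $C$ and $\delta$. Square this, use $(s+t)^2\le(1+\delta)s^2+(1+\delta^{-1})t^2$, and take $\delta$ small.
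\end{proof}

We now replace $\mu$ by its image under $\chi\mapsto(\chi(b_i))_i$. It becomes a measure on $\overline{\B}_\infty$, which is compact in the weak topology. By \eqref{eq:mu}, the rule $J(p\circ b)=p$ for polynomials $p$ defines an operator $J:H_k\to L^2(\mu)$ with
\begin{equation*}
\|f\|\le\|Jf\|_{L^2(\mu)}\le\sqrt K\|f\|,\qquad JT_i=z_iJ.
\end{equation*}
In particular, $\sum T_i^*T_i\le KI$ and $t_N\le K$. By density, Lemma \ref{lem:truncation} holds for all $f\in H_k$, with $Jf$ under the integral.

Let $T_i^\sharp$ be the adjoint of $T_i$ for the equivalent inner product $\langle Jf,Jg\rangle$. Traces do not depend on which of the two inner products is used. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:HS}
The operators $\Gamma_i:=\overline{z_i}J-JT_i^*$ satisfy $\sum\|\Gamma_i\|_2^2\le2K^2$. Moreover, $\sum\|T_i^*-T_i^\sharp\|_2^2<\infty$, each $[T_i^\sharp,T_i]$ is positive for the new inner product, and $\Delta:=\sum[T_i^\sharp,T_i]$ converges in trace norm.
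\end{lemma}
\begin{proof}
For $\zeta\in\B_\infty$, the function $\kappa_\zeta:=(1-\langle b,\zeta\rangle)^{-1}$ is a multiplier, and $(J\kappa_\zeta)(z)=(1-\langle z,\zeta\rangle)^{-1}$. If $f$ is a finite linear combination of kernel functions, then
\begin{equation*}
(\Gamma_if)(w)=\lim_{\rho\uparrow1}\langle f,(\rho w_i-b_i)\kappa_{\rho w}\rangle .
\end{equation*}
Indeed, for $f=k_y$ both sides equal $\overline{(w_i-b_i(y))}/(1-\langle w,b(y)\rangle)$.

Choose an orthonormal basis of $H_k$ consisting of such combinations. We use Fatou's lemma, Parseval's identity, and the inequality $\|z-\zeta\|^2\le2\re(1-\langle z,\zeta\rangle)$ on the closed ball. They give
\begin{align*}
\sum_i\|\Gamma_i\|_2^2&\le\liminf_{\rho\uparrow1}\int\sum_i\|(\rho w_i-b_i)\kappa_{\rho w}\|^2\,d\mu(w)\\
&\le\liminf_{\rho\uparrow1}\iint\frac{\|z-\rho w\|^2}{|1-\rho\langle z,w\rangle|^2}\,d\mu(z)\,d\mu(w)\\
&\le\liminf_{\rho\uparrow1}\,2\re\iint\frac{d\mu(z)\,d\mu(w)}{1-\rho\langle z,w\rangle}
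=2\sum_\alpha|\langle b_\alpha,J^*1\rangle|^2.
\end{align*}
By \eqref{eq:RN}, the last expression is $2\|J^*1\|^2\le2K^2$.

Let $P$ be the projection onto $JH_k$. Then $JT_i^\sharp=P\overline{z_i}J$, so $J(T_i^\sharp-T_i^*)=P\Gamma_i$. Furthermore,
\begin{equation*}
\langle J[T_i^\sharp,T_i]f,Jf\rangle=\|\overline{z_i}Jf\|_{L^2(\mu)}^2-\|P\overline{z_i}Jf\|_{L^2(\mu)}^2=\|(I-P)\Gamma_if\|_{L^2(\mu)}^2 .
\end{equation*}
The remaining assertions follow from these two identities.
\end{proof}

For rotation invariant kernels on $\D$, the next lemma is closely related to the renewal theorem, which was applied to such kernels in \cite{DHS}.

\begin{lemma}\label{lem:renewal}
The sequence $t_N$ converges to $\tau:=\Tr\Delta$.
\end{lemma}
\begin{proof}
Put $\Phi(A):=\sum T_iAT_i^*$, $D_i:=T_i^*-T_i^\sharp$ and $P_0:=R_1$, the projection onto the constants. For a trace class operator $A$, we compute $\ell(A):=\sum_i\Tr(A[T_i^*,T_i])$ in two ways:
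\begin{equation}\label{eq:ell}
\Tr\Phi(A)-\Tr(A(I-P_0))=\ell(A)=\Tr(A\Delta)+\sum_i\Tr([T_i,A]D_i).
\end{equation}
Let $N\ge1$. We have $R_NP_0=P_0$, $\Phi(R_N)=R_N-P_0+\Phi^N(P_0)$ and $\Tr\Phi^N(P_0)=t_N$. The first equality in \eqref{eq:ell} thus gives $\ell(R_N)=t_N$.

The number $y_N:=(\sum_i\|[T_i,R_N]\|_2^2)^{1/2}$ is finite, since $R_N$ has finite trace. Expanding the squares,
\begin{align*}
y_N^2&=\ell(R_N^2)+2\Tr(R_N^2(I-P_0))-2\Tr(R_N\Phi(R_N))\\
&=\ell(R_N^2)-2\Tr(R_N\Phi^N(P_0))\le\ell(R_N^2).
\end{align*}
The second equality in \eqref{eq:ell} now gives $y_N^2\le\Tr|\Delta|+2y_N(\sum\|D_i\|_2^2)^{1/2}$. So $y_N$ is bounded.

For each $i$, $[T_i,R_N]\to0$ strongly. Hence $([T_i,R_N])_i$ tends weakly to $0$ in the direct sum of the Hilbert--Schmidt classes. Taking $A=R_N$ in \eqref{eq:ell}, we conclude that $t_N\to\Tr\Delta$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\tau\le C^2$.
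\end{lemma}
\begin{proof}
Let $Z_N:=\sum_{|\alpha|=N}\pm b_\alpha$, with independent random signs. Then $\E|JZ_N|^2\le1$ and $\E|JZ_N|^4\le3$ almost everywhere. Every compact operator $Q$ from $H_k$ to a Hilbert space satisfies
\begin{equation}\label{eq:compact}
\E\|QZ_N\|^2\to0 .
\end{equation}
For operators of finite rank this follows from \eqref{eq:RN}. The general case follows because $t_N\le K$.

Consider the pairs $(g,A)\in C(\overline{\B}_\infty)\oplus B(H_k)$ for which $JA-gJ$ and $JA^*-\overline gJ$ are compact. They form a unital C*-algebra, which contains $(z_i,T_i)$ by Lemma \ref{lem:HS}. Its image in $C(\overline{\B}_\infty)$ is closed, so it is everything by the Stone--Weierstrass theorem. Thus each $g$ belongs to such a pair $(g,A_g)$. Since $J$ is bounded below, $A_g$ is unique modulo compact operators.

From now on, limits in $N$ are taken along a fixed free ultrafilter. By \eqref{eq:compact}, $g\mapsto\lim\E\langle A_gZ_N,Z_N\rangle$ is a well-defined positive functional. It is given by a measure $\sigma$ of total mass $\tau$, and
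\begin{equation}\label{eq:sigma}
\int|g|^2d\sigma=\lim\E\|A_gZ_N\|^2\le\lim\E\|gJZ_N\|_{L^2(\mu)}^2\le\int|g|^2d\mu .
\end{equation}
In particular $\sigma\le\mu$.

Fix $0<\eta<1$ and take $L$ from Lemma \ref{lem:truncation}. For $v\in L^2(\mu)$ and $f\in H_k$ define
\begin{equation*}
\Pi(v):=(1-\eta)\int|v|^2d\sigma+L\int(|v|-1)_+^2d\mu,\qquad\mathcal E(f):=\|f\|^2-\Pi(Jf).
\end{equation*}
The function $\Pi^{1/2}$ is Lipschitz on $L^2(\mu)$. So $\mathcal E$ is continuous, and Lemma \ref{lem:truncation} gives
\begin{equation}\label{eq:E}
\mathcal E(f)\le C^2+\eta-(1-\eta)\int|Jf|^2d\sigma .
\end{equation}
Given $\varepsilon>0$, choose a polynomial $p$ such that $f:=p\circ b$ satisfies $\mathcal E(f)\ge\sup\mathcal E-\varepsilon^4$. As $\mathcal E(0)=0$, inequality \eqref{eq:E} shows that
\begin{equation}\label{eq:p}
(1-\eta)\int|p|^2d\sigma\le C^2+\eta+\varepsilon^4 .
\end{equation}

Put $g:=(1-|p|)_+$. We compare $f$ with $f+\varepsilon A_gZ_N$. By \eqref{eq:sigma},
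\begin{equation*}
\lim\E\|f+\varepsilon A_gZ_N\|^2=\|f\|^2+\varepsilon^2\int g^2d\sigma .
\end{equation*}
Where $g=0$ we have $p+\varepsilon gJZ_N=p$. Where $g>0$ we have
\begin{equation*}
(|p+\varepsilon gJZ_N|-1)_+\le g\,(\varepsilon|JZ_N|-1)_+\le\varepsilon^2|JZ_N|^2.
\end{equation*}
Consequently,
\begin{equation*}
\E\,\Pi(p+\varepsilon gJZ_N)\le\Pi(p)+(1-\eta)\varepsilon^2\int g^2d\sigma+3KL\varepsilon^4 .
\end{equation*}
Since $JA_g-gJ$ is compact and $\Pi^{1/2}$ is Lipschitz, \eqref{eq:compact} gives the same bound for $\lim\E\,\Pi(p+\varepsilon JA_gZ_N)$. By the choice of $f$,
\begin{equation*}
\varepsilon^4\ge\lim\E\,\mathcal E(f+\varepsilon A_gZ_N)-\mathcal E(f)\ge\eta\varepsilon^2\int g^2d\sigma-3KL\varepsilon^4 .
\end{equation*}
We combine this with \eqref{eq:p} and $1\le|p|+g$. The triangle inequality in $L^2(\sigma)$ gives
\begin{equation*}
\sqrt\tau\le\Bigl(\frac{C^2+\eta+\varepsilon^4}{1-\eta}\Bigr)^{1/2}+\varepsilon\Bigl(\frac{1+3KL}\eta\Bigr)^{1/2}.
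\end{equation*}
Let $\varepsilon\to0$ and then $\eta\to0$.
\end{proof}

The last lemma is a form of the Berger--Shaw trace estimate \cite{BS}. We include their intertwining argument, since we need it with multiplicities and on an arbitrary curve.

\begin{lemma}\label{lem:BS}
Let $\dim X\le1$. Let $\mathcal H$ be an RKHS of holomorphic functions on $X$ that contains $1$ and whose multipliers separate points. If $T=M_\phi$ and $[T^*,T]$ is positive and of trace class, then $\mathcal D(\phi)\le\pi\Tr[T^*,T]$.
\end{lemma}
\begin{proof}
Let $n(\lambda)$ be the number of regular points at which $\phi=\lambda$ and $d\phi\ne0$. Then $\mathcal D(\phi)$ is the integral of $n$ over the plane. If $n(\lambda)\ge m$, choose $m$ such points, the corresponding local inverses $s_1,\dots,s_m$ of $\phi$, and $g_1,\dots,g_m\in\mathcal H$ with $g_l(s_j(\lambda))=\delta_{lj}$. Near every sufficiently small closed disk centered at $\lambda$, the $s_j$ are holomorphic and the matrix $[g_l\circ s_j]$ is invertible.

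Let $a<\mathcal D(\phi)$. Apply Vitali's covering theorem at the Lebesgue points of $\min(n,M)$, for a large integer $M$. We obtain finitely many disks $B_\nu$ as above, with disjoint closures, radii $r_\nu$ and $m_\nu$ inverses $s_{\nu j}$, such that $\pi\sum m_\nu r_\nu^2>a$.

Let $T'$ be multiplication by the coordinate on $\mathcal H':=\bigoplus H^2(B_\nu)^{m_\nu}$. Its self-commutator is positive and has trace $\sum m_\nu r_\nu^2$. The operator $W:\mathcal H\to\mathcal H'$, $Wf:=(f\circ s_{\nu j})$, satisfies $WT=T'W$. It is Hilbert--Schmidt, because the $s_{\nu j}$ extend to larger disks. It has dense range, by Runge's theorem and the invertibility of the matrices above.

For $t>0$, let $S$ be the restriction of $T\oplus T'$ to the graph $G$ of $tW$. It is unitarily equivalent to $VTV^{-1}$, where $V=(I+t^2W^*W)^{1/2}$. Since $V-I$ is of trace class, so is $VTV^{-1}-T$. Hence $\Tr[S^*,S]=\Tr[T^*,T]$. As $G$ is invariant,
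\begin{equation*}
[S^*,S]\ge P_G\bigl([T^*,T]\oplus[T'^*,T']\bigr)|_G\ge P_G\bigl(0\oplus[T'^*,T']\bigr)|_G .
\end{equation*}
The compression of $P_G$ to $\mathcal H'$ is $t^2WW^*(I+t^2WW^*)^{-1}$, which increases to $I$ as $t\to\infty$. Therefore $\Tr[T^*,T]\ge\Tr[T'^*,T']>a/\pi$.
\end{proof}

These lemmas combine to give the bounds of Theorem \ref{main3}.

\begin{theorem}\label{thm:sharp}
Let $H_k$ be a complete Nevanlinna--Pick space of holomorphic functions on $X$ with $\|\phi\|_{\M}\le C\,r(\phi)$ on $\M$. Then $\dim X\le1$, $e(x)\le C^2$ for all $x\in X$, and $\operatorname{Area}(b(X))\le\pi C^2$ for every choice of the normalization point.
\end{theorem}
\begin{proof}
If $|\alpha|=N$, the range of $T_\alpha$ is orthogonal to $E_N(x_0)$. So the positive operator $R_N$ is the identity on $E_N(x_0)$, and
\begin{equation*}
\dim E_N(x_0)\le\Tr R_N=t_0+\dots+t_{N-1}.
\end{equation*}
By Lemmas \ref{lem:renewal} and \ref{lem:upper}, $\limsup\dim E_N(x_0)/N\le\tau\le C^2$. Since $k$ can be normalized at any point, Lemma \ref{lem:growth} gives the first two assertions.

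Finally, apply Lemma \ref{lem:BS} to each $T_i$, using the inner product $\langle Jf,Jg\rangle$. Lemma \ref{lem:HS} provides its hypotheses, and we get
\begin{equation*}
\operatorname{Area}(b(X))\le\pi\sum_i\Tr[T_i^\sharp,T_i]=\pi\tau\le\pi C^2.\qedhere
\end{equation*}
\end{proof}

\begin{cor}\label{cor:last}
Let $H_k$ be an irreducible complete Nevanlinna--Pick space of holomorphic functions on $X$.
\begin{itemize}
\item[(1)] If $\M$ is isomorphic as a Banach algebra to a uniform algebra, then $\dim X\le1$, and holomorphic functions with finite Dirichlet integral separate the points of $X$.
\item[(2)] If $\|\phi\|_{\M}\le C\,r(\phi)$ on $\M$ with $C<\sqrt2$, then $X$ has no singular points.
\end{itemize}
\end{cor}

\begin{examples}\label{ex:sharp}
\upshape (1) For $C\ge1$, give $H^2$ the norm
\begin{equation*}
\|f\|^2=|f(0)|^2+C^2\|f-f(0)\|_{H^2}^2.
\end{equation*}
Then $\M=H^\infty(\D)$ and $\|\phi\|_{\M}\le C\|\phi\|_\infty$. With $p=C^{-2}$,
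\begin{equation*}
1-\frac1{k(z,w)}=\sum_{n\ge1}p(1-p)^{n-1}(z\overline w)^n .
\end{equation*}
So $H_k$ is a complete Nevanlinna--Pick space, and $\operatorname{Area}(b(\D))=\pi\sum np(1-p)^{n-1}=\pi C^2$.

(2) Let $X$ be the union of the $m$ coordinate disks in $\B_m$, with the Drury--Arveson kernel. If $f_j$ is the restriction of $f$ to the $j$th disk, then $\|f\|^2=|f(0)|^2+\sum\|f_j-f(0)\|^2_{H^2}$. Thus $\|f\|^2\le\sum\|f_j\|_{H^2}^2\le m\|f\|^2$. It follows that $\M=H^\infty(X)$ and $\|\phi\|_{\M}\le\sqrt m\|\phi\|_\infty$, while $e(0)=m$. Taking $m=\lfloor C^2\rfloor$ completes the proof of Theorem \ref{main3}. The case $m=2$ shows that $\sqrt2$ is optimal in Corollary \ref{cor:last}.
\end{examples}

\begin{remark}\label{rem:last}
\upshape (1) Ahlfors and Beurling \cite{AB} constructed a compact linear set of positive length whose complement $\Omega$ carries no non-constant holomorphic function with finite Dirichlet integral. The algebra $H^\infty(\Omega)$ separates the points of $\Omega$. By Corollary \ref{cor:last}, it is nevertheless not the multiplier algebra of an irreducible complete Nevanlinna--Pick space on $\Omega$. So Theorem \ref{thm:local} has no global counterpart, even in the plane.

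(2) We have not obtained a global classification of the curves that occur for $C>1$. Nor do we know whether the two-point property alone gives $e(x)\le C^2$ in Theorem \ref{thm:dim}. By Examples \ref{ex:sharp}(2), the bound proved there has the right order up to the logarithmic factor.
\end{remark}

\end{document}
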